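# The stochastic Ricci flow from an arbitrary nonatomic measure, and its Markov uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubédat and Shen constructed the stochastic Ricci flow on a torus for initial area measures outside an unspecified exceptional set. In the same range $\sigma<2\sqrt\pi$, we prove that the flow can be started from a measure if and only if that measure has no atoms. In particular, it can be started from every smooth conformal metric. We also prove uniqueness among reversible Markov solutions, a strong Feller estimate in total variation, and a comparison principle.

## 1. Setting and results

Let $\Lambda$ be a flat torus of area one, and let $0<\sigma<2\sqrt\pi$ and $\lambda>0$. The equation of [DS] for $A_t={:}e^{2\phi_t}{:}\,dx$ is
$$dA_t(f)=2\Big(\int f\Delta\phi_t-\lambda A_t(f)\Big)dt+2\sigma A_t(f^2)^{1/2}d\beta^f_t,\qquad f\in C^\infty(\Lambda).$$
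Put $\theta=2\phi$, $\gamma=\sigma/\sqrt\pi\in(0,2)$, $\mu=\lambda/\sigma^2$, and $\mathcal D(f,g)=(2\pi\gamma^2)^{-1}\int\nabla f\cdot\nabla g$. Let $\mathcal M$ be the space of finite positive measures on $\Lambda$, with the weak topology. We write $|A|$ for total mass, $\hat A=A/|A|$, and $\|\cdot\|$ for the total variation (or $L^1$) norm.

Let $X\sim\mathbb P$ be the mean-zero Gaussian free field (GFF) with Cameron–Martin form $\mathcal D$. Fix a smooth radial mollifier $\rho\ge0$ supported in the open unit disc $\mathbb D$. For $\theta=c+X$ with $c\in\mathbb R$, the chaos measure $A=M(\theta)$ is the limit of the densities
$$M_\varepsilon(\theta)=\exp\big(\rho_\varepsilon*\theta-\tfrac12\operatorname{Var}(\rho_\varepsilon*X)\big).$$
It is nonatomic, and $M(\theta+h)=e^hM(\theta)$ for continuous $h$. The Liouville measure is
$$\nu=e^{-\mu|A|}\,dc\,\mathbb P(dX)=e^{-\mu m}m^{-1}dm\,\mathbb P(dX),\qquad m=|A|.$$

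By [BSS, Theorem 1.1], a zero-boundary GFF plus a random continuous function, which may depend on the GFF, is determined by its chaos measure. We therefore identify $\theta$ with $A$ and regard $\nu$ as a measure on $\mathcal M$. Set $\xi_f(A)=\mathcal D(f,\theta)$ and $\xi_f(0)=0$. After multiplying time by $2\sigma^2$, the equation becomes
$$dA_t(f)=-\big(\xi_f(A_t)+\mu A_t(f)\big)dt+\sqrt{2A_t(f^2)}\,d\beta_t^f.\tag{1}$$

Let $\mathcal C$ consist of the functions $F=q(A(f_0),\dots,A(f_k))$ with $f_0=1$, smooth $f_i$, and $q\in C_c^\infty((0,\infty)\times\mathbb R^k)$. Put
$$DF=\sum\partial_iq\,f_i,\qquad LF=\sum\partial_{ij}q\,A(f_if_j)-\sum\partial_iq\,(\xi_{f_i}+\mu A(f_i)).$$

### Previous results

Dubédat and Shen [DS, Theorem 1.2 and §3] proved that
$$\mathcal E(F,G)=-\langle F,LG\rangle_{L^2(\nu)}=\int A(DF\,DG)\,d\nu$$
closes to a regular Dirichlet form $(\mathcal E,\mathcal F)$. Its diffusion $(\mathbf P_w)$ is continuous in $\mathcal M$, is absorbed at $0$, and solves (1) for *quasi-every* starting point $w$. We write $P_t$ for its semigroup and $L$ also for its generator.

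Their theorem does not identify any specific admissible starting point, and it does not assert uniqueness. Their Questions 3 and 4 ask for a flow from every point and for the strong Feller property. Piazza [P] extended the construction to $Q$-curvature flows in even dimensions, for almost every starting point. I know of no stronger result for (1).

For the deterministic flow, Topping and Yin [TY] proved existence and uniqueness from nonatomic measures. Peachey and Topping [PT] showed that initial traces are nonatomic.

### New results

A **flow from $z$** is a continuous $\mathcal M$-valued process with $A_0=z$ such that, for each $s>0$, the law $\pi$ of $A_s$ satisfies $\pi\ll\nu+\delta_0$ and $(A_{s+t})_{t\ge0}$ has law $\mathbf P_\pi=\int\mathbf P_w\,\pi(dw)$.

**Theorem 1.** *Let $z\in\mathcal M\setminus\{0\}$.*

1. *A flow from $z$ exists if and only if $z$ has no atoms.*
2. *Every flow from $z$ solves (1) on $[0,\infty)$. For $0<t\le T$ it satisfies $\mathbb E\,\xi_f(A_t)^2\le C\log^2(2+1/t)$, with $C=C(f,T,|z|)$.*
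3. *If $z$ is nonatomic, the lattice diffusions (6) started from any positive $z_n\to z$ are tight, and every limit point is a flow from $z$.*

**Theorem 2.** *The operator $(L,\mathcal C)$ has exactly one self-adjoint extension in $L^2(\nu)$ that generates a sub-Markovian semigroup. Hence every $\nu$-symmetric Markov process solving (1) from $\nu$-a.e. point has $L^2$-semigroup $P_t$.*

**Theorem 3.** *Let $\kappa_t=\mu/(e^{\mu t}-1)$. For all $w,w'$ in one set of full $\nu$-measure and all $t>0$:*

1. *$\mathbf P_w$ is a flow from $w$.*
2. *$\sup_E|P_t(w,E)-P_t(w',E)|\le\kappa_t\|w-w'\|$.*
3. *$P_t(w,\cdot)$ and $P_t(w',\cdot)$ have a coupling with $\mathbb E\|A-A'\|\le e^{-\mu t}\|w-w'\|$. If $w\le w'$, then $A\le A'$ in this coupling.*

I do not prove that the flow from a fixed $z$ is unique, nor the Feller property for the weak topology.

**Method.** A monotone coupling and reversibility show that the lattice law at a positive time is an *increasing* perturbation of a Liouville measure, whatever the initial state. This plays the role of the Aronson–Bénilan inequality. With the FKG inequality, it prevents atoms from forming. With Föllmer's drift [F] and an argument of Brezis–Merle type [BM], it shows that a state without atoms is close in total variation to a smooth multiple of a chaos measure.

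## 2. Lattice fields

Write $\Lambda=\mathbb R^2/(\mathbb Ze_1+\mathbb Ze_2)$, where the triangle $(0,e_1,e_2)$ is not obtuse. For dyadic $n\ge4$, let $\Lambda_n$ be the vertex set of the corresponding triangulation of mesh $1/n$, and let $I_n$ be piecewise affine interpolation. Vectors on $\Lambda_n$ are also regarded as measures. For dyadic $\delta\in[1/n,1]$, the *cells of side $\delta$* are the $\delta^{-2}$ half-open parallelograms spanned by $\delta e_1,\delta e_2$ that tile $\Lambda$.

Define $K_n$ by $h\cdot K_nk=\mathcal D(I_nh,I_nk)$. By the cotangent formula, $(K_nh)_i=\sum_jc_{ij}(h_i-h_j)$, where the nearest-neighbour weights $c_{ij}\ge0$ do not depend on $n$ and form a connected graph. Let $G_n$ be the mean-zero solution of $K_nG_n=\delta_0-n^{-2}$. With $\mathsf g_r(x)=\log^+\big(1/(|x|\vee r)\big)$, we have
$$G_n=\gamma^2\mathsf g_{1/n}+O(1),\qquad |G_n(x)-G_n(y)|\le C\Big(\frac{|x-y|}{|x|}\Big)^{1/2}\quad\text{if }0<|x-y|\le\frac{|x|}2.\tag{2}$$
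Indeed, the fundamental solution on the infinite lattice is $-\gamma^2\log|x|+\text{const}+O(|x|^{-2})$ [LL, Theorem 4.4.4]. Rescale it, remove the constant, and multiply by a fixed smooth cutoff. The difference $r_n$ from $G_n$ has bounded mean and $|n^2K_nr_n|\le C$. The symbol of $n^2K_n$ is comparable to $|k|^2$, so $r_n$ is bounded in $C^{1/2}$. This gives (2).

Define the mean-zero lattice field $X^n$ by $h\cdot K_nX^n=\mathcal D(I_nh,X)$ for all $h$. It has covariance $G_n$, and $I_nX^n=\mathbb E[X\mid X^n]$. Put
$$b^n_i=n^{-2}\exp\big(X_i^n-G_n(0)/2\big).$$
By (2), Kahane's inequality and the standard moment bounds [RV], a cell $Q$ of side $\delta$ satisfies
$$\mathbb E\,b^n(Q)^p\le C\delta^{\,2+(p-1)(2-\gamma^2p/2)}\qquad(p=-1\text{ or }1<p<4/\gamma^2).$$
Let $Y\ge2$ be the least number such that $Y^{-1}\delta^\beta\le b^n(Q)\le Y\delta^\alpha$ for all cells. Fix $\alpha>0$ small and $\beta$ large. Summing the moment bounds over cells gives
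$$\sup_n\mathbb EY<\infty.\tag{3}$$
Fix $\varepsilon_0>0$ with $2\varepsilon_0\gamma^2<\alpha$, and write $b=b^n$. For all $y\in\Lambda_n$ and all cells $Q$ of side $\delta$,
$$\sum_xe^{2\varepsilon_0|G_n(x-y)|}b_x\le CY,\qquad\sum_{x\in Q}|G_n(x-y)|\,b_x\le Cb(Q)\log(Y/\delta).\tag{4}$$
The first bound follows from (2) by summing over annuli. The second follows from the first by Jensen's inequality.

The next two lemmas are deterministic. In both, $S\in\mathbb R^{\Lambda_n}$ and
$$h=c+G_n*S,\qquad a=e^hb,\qquad N=2+\|S\|.\tag{5}$$

**Lemma 4.** *The average of $h$ over a cell $Q$ of side $r$ is at most $\log|a|+C\log(NY/r)$.*

*Proof.* Split $Q$ into cells $Q'$ of side $\delta$. Let $\pi=\sum_{Q'}(\delta/r)^2\,b|_{Q'}/b(Q')$, and let $\upsilon$ be uniform on $Q\cap\Lambda_n$. Since $b\ge Y^{-1}\delta^\beta\pi$, Jensen's inequality gives $\pi(h)\le\log|a|+C\log(Y/\delta)$.

Fix $y$. The cells within distance $\sqrt\delta$ of $y$ have total weight at most $C\delta/r^2$. On each other cell, $G_n(\cdot-y)$ oscillates by at most $C\delta^{1/4}$. So (2) and (4) give
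$$|\pi(h)-\upsilon(h)|\le CN\big(\delta r^{-2}\log(Y/\delta)+\delta^{1/4}\big).$$
Take the largest dyadic $\delta\le\max((r/N)^4,1/n)$, and note that $\pi=\upsilon$ when $\delta=1/n$. ∎

**Lemma 5.** *Given $R,\eta>0$, there is $\eta'>0$ with the following property. For each $r>0$ there is a finite set $\mathcal S\subset C^\infty(\Lambda)$ such that, for large $n$,*
$$Y,\|S\|,c\le R\ \text{ and }\ \sup_xa(\bar B(x,3r))\le\eta'\quad\Longrightarrow\quad\min_{\psi\in\mathcal S}\|a-e^\psi b\|\le\eta.$$

*Proof.* Let $\mathcal B=\{x:\sum_{j\in B(x,r)}|S_j|>\varepsilon_0\}$ and $\chi=1\wedge(\operatorname{dist}(\cdot,\mathcal B)/r)$. A maximal disjoint family of $r$-balls centred in $\mathcal B$ shows that $\{\chi<1\}$ is covered by at most $R/\varepsilon_0$ balls of radius $3r$. With $\eta'=\eta\varepsilon_0/(4R)$ we get $a(1-\chi)\le\eta/4$.

For $x\notin\mathcal B$ and $y\in B(x,r/2)$,
$$h(y)\le C(R,r)+\sum_{j\in B(x,r)}|S_j||G_n(y-j)|.$$
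Jensen's inequality with weights $|S_j|/\varepsilon_0$, together with (4), gives $b(\chi e^{2h})\le C(R,r)$. So $b(\chi(e^h-k)^+)\le\eta/4$ for some $k=k(R,r,\eta)$.

Let $h^\varepsilon$ be the lattice mollification of $h$ at scale $\varepsilon$. For lattice vectors $|v|\le\varepsilon$, split the following sum at $|x-y|=\sqrt\varepsilon$. By (2), (4) and Cauchy–Schwarz, for large $n$,
$$\sum_x|G_n(x-y)-G_n(x+v-y)|\,b_x\le C(R)(\varepsilon^{\alpha/4}+\varepsilon^{1/4}).$$
Thus $k\,b(|h-h^\varepsilon|)\le\eta/4$ for a fixed small $\varepsilon$.

The functions $\chi\cdot(e^{h^\varepsilon}\wedge k)$ are uniformly bounded and uniformly Lipschitz, because $n^{-2}\sum|h_i-c|\le CR$. So each is within uniform distance $\eta/(4R)$ of one of finitely many functions $e^\psi$. Since $|b|\le R$, the lemma follows. ∎

## 3. The lattice flow

For $a\in(0,\infty)^{\Lambda_n}$ put $\theta_i=\log(n^2a_i)+G_n(0)/2$, and consider
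$$da_i=-\big((K_n\theta)_i+\mu a_i\big)dt+\sqrt{2a_i}\,dW_i.\tag{6}$$
Its generator $L_n$ is symmetric for $\nu_n=e^{-\mu|a|}dc\,\mathbb P(dX^n)$, where $\theta=c+X^n$. Its form is $\mathcal E_n(u)=\int\sum a_i(\partial_iu)^2d\nu_n$. The total mass is the Feller diffusion $dm=-\mu m\,dt+\sqrt{2m}\,d\beta$, for which $\mathbb Em_t=e^{-\mu t}m_0$ and $\mathbb P(m_t=0)=e^{-\kappa_tm_0}$.

The solution stays in the open orthant until its mass vanishes. To see this, put $v_i=1/a_i$. Then
$$L_n\sum\log v_i=|v|-v\cdot K_n\log v+\mu n^2.$$
The expression $v\cdot K_n\log v\ge0$ is homogeneous of degree one. By connectedness it tends to infinity at the boundary of the simplex $|v|=1$. So the right side is at most $C_n/|a|+\mu n^2$, and $\sum\log v_i$ is a Lyapunov function while the mass stays in a compact subset of $(0,\infty)$.

We absorb the process at $0$ and call its semigroup $P^n_t$. On the orthant it has a smooth, positive, symmetric density $p_t(a,a')$ with respect to $\nu_n$.

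**Lemma 6.** *For bounded $F$, the function $P_t^nF$ is $\|\cdot\|$-Lipschitz with constant at most $\min(\kappa_t\operatorname{osc}F,\ e^{-\mu t}\operatorname{Lip}F)$. Moreover, $a'\mapsto e^{\kappa_t|a'|}p_t(a,a')$ is increasing in each coordinate.*

*Proof.* Suppose $a_0\le a_0'$. As in the theory of branching processes [DL], drive the difference $y$ by an independent noise:
$$dy_i=-\big(K_n\log(1+y^+/a)\big)_i\,dt-\mu y_i^+dt+\sqrt{2y_i^+}\,dW_i',\qquad y_0=a_0'-a_0.$$
The coefficients are continuous, so the pair $(a,y)$ has a weak solution until $a$ dies. When $y_i\le0$, its noise vanishes and its drift is nonnegative. Hence $y\ge0$, and $a'=a+y$ solves (6). After $a$ dies, continue $a'$ with independent noise.

The mass $|a'-a|$ is a Feller diffusion driven by a Brownian motion orthogonal to $W$. By pathwise uniqueness it is independent of $a$. Therefore
$$\mathbb E|a_t'-a_t|=e^{-\mu t}|y_0|,\qquad P_t^n(a_0',\cdot)\ge e^{-\kappa_t|y_0|}P_t^n(a_0,\cdot).$$
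The Lipschitz bounds follow by comparing two arbitrary states with their minimum. The second inequality also says that $e^{\kappa_t|a|}p_t(a,a')$ increases in $a$. Now use the symmetry of $p_t$. ∎

For the rest of this section, $|a_0|\in[1/R,R]$ and $0<s,t\le T$. Constants may depend on $R,T$ and a test function, but not on $n$ or $a_0$. Expectations involving $\theta_s$ are restricted to the survival event $\{a_s\ne0\}$, whose probability is bounded below. Put $\ell=\mu+\kappa_s\le C/s$ and $\omega=\omega(s)=\log(2+1/s)$.

By Lemma 6, the law of $\theta_s$ given survival is
$$\varrho(\theta)\,e^{-\ell|a|}\,dc\,\mathbb P(dX^n),\qquad\varrho\text{ smooth, positive and increasing}.\tag{7}$$

**Lemma 7.** *Conditionally on survival, one can realize $\theta_s=c+X^n+G_n*S$, where $X^n$ has the law of the lattice GFF and $\mathbb E\|S\|^p\le C_ps^{-p}$ for every $p\ge1$. In particular, $a_s$ has the form (5).*

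*Proof.* The mean-zero part of $\theta_s$ has density $\varphi(x)=\int\varrho(x+c)e^{-\ell|a|}dc$ with respect to the lattice GFF. Since $\varrho$ is increasing, $\|\nabla\varrho\|=\partial_c\varrho$. Writing $e^{-\ell|a|}=\int_c^\infty\ell|a|e^{-\ell|a|}dc'$ and using Tonelli's theorem, we get
$$\|\nabla\varphi\|\le\int(\partial_c\varrho+\ell|a|\varrho)e^{-\ell|a|}dc\le2\ell\int|a|\varrho\,e^{-\ell|a|}dc.$$
So $\|\nabla\log\varphi\|$ is at most $2\ell$ times a conditional expectation of $|a_s|$.

Let $B$ be a Brownian motion with covariance $G_n$, and tilt its law by $\varphi(B_1)$. Under the tilted law, put
$$S=\int_0^1\mathbb E\big[\nabla\log\varphi(B_1)\mid B_u,\ u\le\tau\big]\,d\tau.$$
By the Clark–Ocone formula and Girsanov's theorem, $B_1-G_n*S$ is a lattice GFF. Jensen's inequality gives the moment bound. Finally, sample $c$ from its conditional law given the mean-zero part $B_1$. ∎

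**Proposition 8.** *Let $J_r(A)=\iint\mathsf g_r(x-y)A(dx)A(dy)$. For smooth $f$, dyadic $r\in[1/n,1]$ and $x\in\Lambda$,*
$$\mathbb E(K_nf\cdot\theta_s)^2\le C\omega(s)^2,\tag{8}$$
$$\mathbb EJ_r(a_t)\le J_r(a_0)+C,\tag{9}$$
$$\mathbb E\,a_t(\mathsf g_r(\cdot-x))\ge e^{-\mu t}a_0(\mathsf g_r(\cdot-x))-Ct\log(1/r)-C.\tag{10}$$

*Proof.* Write $a=a_s$ and $\theta=\theta_s$, so that $c$ is the mean of $\theta$. By (3) and Lemma 7, $\log(NY)$ is $O(\omega)$ in every $L^p$. By Lemma 4 with $Q=\Lambda$, so is $c^+$.

Let $\pi_i$ be the probability measure proportional to $a_ie^{-\ell|a|}dc\,\mathbb P(dX^n)$. Its density is log-supermodular because $c_{ij}\ge0$. By (7) and the FKG inequality, increasing functions $\Phi_i$ satisfy
$$\mathbb E\sum_ia_i\Phi_i(\theta)\ge\sum_i\mathbb E[a_i]\,\pi_i(\Phi_i).\tag{11}$$
Integrating out $c$ gives, with $\mathsf e$ an independent standard exponential variable,
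$$\pi_i(\Phi)=n^2\,\mathbb E\Big[\hat b_i^n\,\Phi\Big(X^n+\log\frac{\mathsf e}{\ell|b^n|}\Big)\Big].\tag{12}$$
If $\Phi$ is translation invariant, the weight $n^2\hat b^n_i$ may be dropped. In particular, $\pi_i(c^2)\le C\omega^2$.

*Proof of (8).* Let $\xi=K_nf\cdot\theta$. By Fourier expansion, $\max_y|K_nf(\cdot+y)\cdot X^n|$ has bounded moments. This maximum is translation invariant, so $\pi_i(\xi^2)\le C$.

Choose $C_f\ge\sup_n\max|n^2K_nf|$. The linear functions $c$ and $C_fc\pm\xi$ are increasing. Apply (11) to minus the squares of their negative parts. Since $|\xi|\le C_fc^++\max_\pm(C_fc\pm\xi)^-$, we obtain
$$\mathbb E\big[|a|(\xi^2+c^2)\big]\le C\omega^2.\tag{13}$$
The event $E=\{|a|<1/(2R)\}$ has probability $O(s^p)$ for every $p$, while Lemma 7 gives $\mathbb E\xi^4\le Cs^{-4}$. Hence $\mathbb E[\xi^2;E]\le C$, which proves (8). For fixed $n$, (8) also gives the integrability needed for Dynkin's formula below.

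*Proof of (9).* Let $k$ be uniform on $\Lambda_n\cap B(0,r)$. Put $\Gamma=k*G_n=\gamma^2\mathsf g_r+O(1)$ and $J(a)=\sum\Gamma(i-j)a_ia_j$. Then
$$L_nJ=2\sum_ia_i\big(\Gamma(0)-(k*\theta)_i+c\big)-2\mu J.$$
Gaussian integration by parts, (4) and (3) give
$$\mathbb E\sum_j\hat b^n_j(k*X^n)_j=\Gamma(0)-\mathbb E\sum_{j,l}\hat b^n_j\hat b^n_l\,\Gamma(j-l)\ge\Gamma(0)-C.$$
By (12) and translation invariance, $\pi_i((k*\theta)_i)\ge\Gamma(0)-C\omega$. Thus (11) cancels the divergent term $\Gamma(0)$. As $J\ge-C|a|^2$, we get $\mathbb EL_nJ(a_s)\le C\omega(s)$. Integrating in $s$ proves (9).

*Proof of (10).* Let $\upsilon$ be uniform on the cell of side $r$ containing $x$. Put $\Gamma=G_n*\upsilon=\gamma^2\mathsf g_r(\cdot-x)+O(1)$. The drift of $a(\Gamma)$ is $-(\upsilon(\theta)-c)-\mu a(\Gamma)$.

Off $E$, Lemma 4 gives
$$\upsilon(\theta)-c\le|\upsilon(X^n)|+\log|a|+C\log(NY/r)+|c|,$$
and (13) controls $|c|$. On $E$, use $|\upsilon(\theta)-c|\le|\upsilon(X^n)|+CN\log(2/r)$ and $\mathbb E[N;E]\le C$. Hence $\mathbb E[\upsilon(\theta)-c]\le C\log(1/r)+C\omega(s)$. Integrating in $s$ proves (10). ∎

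## 4. A Sobolev-to-Lipschitz property

To identify the lattice limit, we must turn bounds along smooth shifts into bounds in total variation. The first step is a local form of the inversion theorem of [BSS].

**Lemma 9.** *For each $\eta>0$ there are positively homogeneous maps $T_\varepsilon:\mathcal M\to L^1(\Lambda)$ such that:*

1. *$\|T_\varepsilon A-T_\varepsilon B\|\le C_\eta\|A-B\|$;*
2. *$\|T_\varepsilon(fA)-fT_\varepsilon A\|\to0$ as $\varepsilon\to0$, for all $A$ and all continuous $f\ge0$;*
3. *$\limsup_{\varepsilon\to0}\mathbb E\big[1\wedge\|T_\varepsilon M(X)-M_\varepsilon(X)\|\big]\le\eta$.*

*Proof.* Let $X^{\mathbb D}$ have covariance $\gamma^2\log(1/|x-y|)$ on $\mathbb D$. Let $M^{\mathbb D}$ and $M^{\mathbb D}_\varepsilon$ be its chaos measure and mollified densities. Applied to $X^{\mathbb D}-\log|M^{\mathbb D}|$, the inversion theorem shows that $M_1^{\mathbb D}(0)/|M^{\mathbb D}|$ is a measurable function of $\hat M^{\mathbb D}$. So for any $\eta_1>0$ there is a function
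$$\Psi(B)=|B|\,\psi(\hat B(f_1),\dots,\hat B(f_k)),$$
with $\psi$ bounded and Lipschitz and $f_j\in C_c(\mathbb D)$, such that $\mathbb E|\Psi(M^{\mathbb D})-M^{\mathbb D}_1(0)|\le\eta_1$.

The function $\Psi$ is homogeneous and Lipschitz in total variation. Define
$$T_\varepsilon A(x)=\Psi\big(\varepsilon^{-2}A(x+\varepsilon\,\cdot)|_{\mathbb D}\big).$$
Properties 1 and 2 follow from Fubini's theorem and the uniform continuity of $f$.

If $B(x,\varepsilon)\subset\mathbb D$, then $X^{\mathbb D}(x+\varepsilon\,\cdot)$ has the law of $X^{\mathbb D}$ plus an independent Gaussian constant. This constant multiplies both terms by the same mean-one factor, so $\mathbb E|T_\varepsilon M^{\mathbb D}(x)-M_\varepsilon^{\mathbb D}(x)|\le\eta_1$.

On a small disc, the domain Markov property couples $X$ and $X^{\mathbb D}$ so that they differ by a continuous function. By property 2, the $L^1$ error for $X$ on a smaller disc is at most a finite random factor times the error for $X^{\mathbb D}$, plus $o(1)$. The factor does not depend on $\Psi$. Cover $\Lambda$ by finitely many such discs and take $\eta_1$ small. ∎

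**Proposition 10.** *Let $u$ be bounded and measurable. Suppose that, for each smooth $h$,*
$$|u(\theta+h)-u(\theta)|\le A(|e^h-1|)\qquad\nu\text{-a.e.}\tag{14}$$
*Then $|u(A)-u(A')|\le\|A-A'\|$ for all $A,A'$ in a set of full measure. If also $|u|\le|A|$, then $u\in\mathcal F$.*

*Proof. Step 1: Mehler-type smoothing.* Let $Z_\varepsilon$ be a stationary Gaussian field with independent Fourier modes. Its zero mode is $N(0,\varepsilon)$. Its other modes have the variances of those of $X$ multiplied by $1-\hat\rho(\varepsilon k)^2$, where $\hat\rho$ is the Fourier transform of $\rho$. By Kakutani's theorem, the law of $\psi+Z_\varepsilon$ is equivalent to $\nu$ for each smooth $\psi$.

Put $u_\varepsilon(\theta)=\mathbb E\,u(\rho_\varepsilon*\theta+Z_\varepsilon)$. The field $\rho_\varepsilon*X+Z_\varepsilon$ has the law of $X+N(0,\varepsilon)$, and this determines the constant intensity of $M(Z_\varepsilon)$. Hence (14) gives, for all $\theta,\theta'$,
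$$|u_\varepsilon(\theta)-u_\varepsilon(\theta')|\le e^{\varepsilon/2}\|M_\varepsilon(\theta)-M_\varepsilon(\theta')\|.\tag{15}$$
The maps $u\mapsto u_\varepsilon$ are uniformly bounded on $L^2(e^{-|c|}dc\,\mathbb P)$. They tend to the identity on bounded continuous functions of finitely many modes, and hence strongly. Choose $\varepsilon_k\to0$ along which $u_\varepsilon\to u$ and $M_\varepsilon\to M$ almost everywhere.

*Step 2: the Lipschitz bound.* Let $T^j$ be given by Lemma 9 with $\eta=2^{-j}$, and let $e_{j,k}(X)$ be the truncated error in property 3 at $\varepsilon_k$. By weak compactness and Mazur's lemma, convex combinations of tails of $(e_{j,k})_k$ converge a.s. to some $e_j$ with $\mathbb Ee_j\le2^{-j}$. Thus $e_j\to0$ a.s.

Take $\theta=c+X$ and $\theta'=c'+X'$ in the full-measure set where all these limits hold. Then
$$\liminf_k\big(e_{j,k}(X)+e_{j,k}(X')\big)\le e_j(X)+e_j(X').$$
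Let $B=A+A'$ and $f_*=dA/dB$. For continuous $f:\Lambda\to[0,1]$ we have $\|(1-f)A-fA'\|=B(|f-f_*|)$. Also, with $M_\varepsilon'=M_\varepsilon(\theta')$,
$$M_\varepsilon-M'_\varepsilon=(2f-1)(M_\varepsilon+M_\varepsilon')+2\big((1-f)M_\varepsilon-fM_\varepsilon'\big).$$
In the last term replace $M_\varepsilon,M'_\varepsilon$ by $T^j_\varepsilon A,T^j_\varepsilon A'$, and use properties 1 and 2. For large $j$,
$$\liminf_k\|M_{\varepsilon_k}-M'_{\varepsilon_k}\|\le B(|2f-1|)+C_jB(|f-f_*|)+2e^{c\vee c'}\big(e_j(X)+e_j(X')\big).$$
Let $f\to f_*$ in $L^1(B)$, and then let $j\to\infty$. The right side tends to $\|A-A'\|$. With (15), this proves the first claim.

*Step 3: membership in $\mathcal F$.* We use McShane approximations, as in [Sa]. By Lusin's theorem, the full-measure set is exhausted, up to a null set, by compact sets $K$ on which $u$ is continuous. Take smooth $f_0=1,f_1,\dots$ dense in the unit ball of $C(\Lambda)$, and set
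$$d_k(A,B)=\max_{j\le k}|A(f_j)-B(f_j)|.$$
Then $d_k(A,B)\uparrow\|A-B\|$. Truncate $\inf_{B\in K}(u(B)+d_k(A,B))$ at $\pm|A|$. By compactness, the resulting functions converge to $u$ on $K$. Each is a function of $(A(f_j))_{j\le k}$ that is 1-Lipschitz for the maximum norm.

Multiply by cutoffs $\chi(|A|)$ with $|m\chi'(m)|\le1$, and mollify. Since $|A|\in L^2(\nu)$, this produces $F\in\mathcal C$ approximating $u$ in $L^2(\nu)$ with $|DF|\le3$. Then $\mathcal E(F)\le9/\mu$, and closedness gives $u\in\mathcal F$. ∎

## 5. Convergence of the semigroups

Define $a^n(\theta)=|A|\,\hat b^n$. This map sends $\nu$ to $\nu_n$, so $L^2(\nu_n)$ is a closed subspace of $L^2(\nu)$. Let $\Pi_n$ be the projection onto it. Below, "in measure" means in $\nu$-measure on sets of finite measure.

For smooth $h$ we have, in measure,
$$b^n\to M(X),\qquad a^n\to A,\qquad\|a^n(\theta+h)-e^{c+h}b^n\|\to0.\tag{16}$$
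To prove this, note that shifting $\theta$ by $h$ shifts $X^n$ by the mean-zero Ritz projection $R_nh$. The lattice function $e=R_nh-h$ satisfies $e\cdot K_ne\le\mathcal D(h-I_nh,h-I_nh)=O(n^{-2})$. Its squared oscillation is at most $4G_n(0)\,e\cdot K_ne$, which tends to zero. Thus $R_nh\to h-\int h$ uniformly.

Shamov's approximation theorem [Sh] gives convergence in probability of chaos measures under three conditions:

- The approximating maps from the Cameron–Martin space to $L^2$ converge strongly.
- The covariance kernels converge in measure.
- The total masses are uniformly integrable.

Extend $X^n$ as a step function. The first condition follows from the convergence just proved and uniform boundedness. The second follows from the Fourier series of $G_n$, and the third from the moment bounds of §2. This gives the first limit in (16), and the other two follow.

Also $K_nf\cdot X^n=\mathcal D(I_nf,X)\to\xi_f$ in every $L^p(\mathbb P)$. For $F\in\mathcal C$, Itô's formula shows that $F$ belongs to the domain of $L_n$, and
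$$F(a^n)\to F,\qquad L_nF(a^n)\to LF\qquad\text{in }L^2(\nu).\tag{17}$$

**Proposition 11.** *Let $g\in\mathcal C$, $u_n=(1-L_n)^{-1}g$ and $u=(1-L)^{-1}g$. For $F\in\mathcal C$,*
$$\|u_n-F\|_{L^2(\nu_n)}^2+\mathcal E_n(u_n-F)\to\|u-F\|_{L^2(\nu)}^2+\mathcal E(u-F).\tag{18}$$
*Moreover, $u_n\to u$ and $P_t^n\Pi_n\to P_t$ strongly. For bounded continuous $F$ on $\mathcal M^k$,*
$$\mathbb E_{a^n(\theta)}F(a_{t_1},\dots,a_{t_k})\to\mathbf E_AF(A_{t_1},\dots,A_{t_k})\quad\text{in measure}.\tag{19}$$

*Proof.* Scale $g$ so that $\operatorname{Lip}g\le1$. By Lemma 6, the $u_n$ are uniformly bounded and 1-Lipschitz, and $|u_n|\le|a|$. Let $\tilde u$ be a weak limit point in $L^2(\nu)$.

By (16), $\|a^n(\theta+h)-a^n(\theta)\|\to A(|e^h-1|)$ in measure. Mazur's lemma and the quasi-invariance of $\nu$ under shifts show that $\tilde u$ satisfies (14). By Proposition 10, $\tilde u\in\mathcal F$. By (17), $\langle\tilde u,(1-L)F\rangle=\langle g,F\rangle$ for all $F\in\mathcal C$. Hence $\tilde u=u$.

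The left side of (18) equals $\langle g-(1-L_n)F,\,u_n-F\rangle_{L^2(\nu_n)}$, so (18) follows from (17). Letting $F\to u$ in $\mathcal F$ gives $u_n\to u$ strongly. Thus the self-adjoint contractions $(1-L_n)^{-1}\Pi_n$ converge strongly to $(1-L)^{-1}$. The continuous functional calculus gives $P^n_t\Pi_n\to P_t$.

Iterating gives (19) for products of functions in $\mathbb R+\mathcal C$. The general case follows from the Stone–Weierstrass theorem and the bound $\mathbb P(\sup_tm_t>K)\le m_0/K$. ∎

## 6. Proofs of Theorems 1 and 3

### Existence

Let $z_n\to z$ with $z$ nonatomic, and let $(a^{(n)}_t)$ solve (6) from $z_n$. By (8), the drift of $a^{(n)}_t(f)$ is bounded in $L^2(\Omega\times[0,T])$. Its bracket is $2\int a^{(n)}_s(f^2)ds$, and the total mass is a Feller diffusion. So the processes are tight in $C([0,\infty),\mathcal M)$. Let $(A_t)$ be a subsequential limit. Then $A_0=z$.

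By (9) and Fatou's lemma,
$$\log(1/r)\;\mathbb E\sum_xA_s(\{x\})^2\le J_r(z)+C=o(\log(1/r))\qquad(r\to0).$$
Hence $A_s$ is a.s. nonatomic for each $s$.

Fix $s,t,\eta>0$, and condition on survival at time $s$. By Lemma 7, (3) and the bound on $c^+$, there is $R$ such that $Y,\|S\|,c\le R$ with probability at least $1-\eta$. Take $\eta'$ from Lemma 5.

The map $A\mapsto\sup_xA(\bar B(x,3r))$ is upper semicontinuous, and $A_s$ is nonatomic. So for some $r$ and all large $n$, its value at $a_s^{(n)}$ is at most $\eta'$ with probability at least $1-\eta$. Lemma 5 then gives a random element $\psi$ of a fixed finite set $\mathcal S$ with
$$\mathbb P\big(\|a_s^{(n)}-e^\psi b^n\|>\eta\big)\le2\eta.$$

Extend $X^n$ to a continuum GFF $X$ using the conditional law of $X$ given $X^n$. Put $\Theta_n=X+\psi+U$, where $U$ is independent and uniform on a sufficiently short interval $[0,\eta_1]$. By (16), for large $n$,
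$$\mathbb P\big(\|a_s^{(n)}-a^n(\Theta_n)\|>2\eta\big)\le3\eta.\tag{20}$$
Although $\psi$ depends on $X$, the law of $\Theta_n$ is at most $\sum_{\psi'\in\mathcal S}\operatorname{Law}(X+\psi'+U)$. By the Cameron–Martin theorem, this is a fixed finite measure that is absolutely continuous with respect to $\nu$. So, along a subsequence, the densities $\varphi_n$ of $\Theta_n$ converge weakly in $L^1(\nu)$ to a probability density $\varphi$.

Now remove the conditioning. Let $p=1-e^{-\kappa_s|z|}$ and $\pi=(1-p)\delta_0+p\,\varphi\nu$. Take a continuous $F:\mathcal M^k\to[0,1]$ and times $t_1,\dots,t_k\ge t$. By Lemma 6, the function $a\mapsto\mathbb E_aF(a_{t_1},\dots,a_{t_k})$ is $\kappa_t$-Lipschitz. The Markov property, (20), (19) and the domination of $\varphi_n$ give
$$\big|\mathbb EF(A_{s+t_1},\dots,A_{s+t_k})-\mathbf E_\pi F(A_{t_1},\dots,A_{t_k})\big|\le(3+2\kappa_t)\eta.$$

Thus the law of $A_{s+t+\cdot}$ is within $(3+2\kappa_t)\eta$ of $\mathbf P_{\pi P_t}$ in total variation distance. By symmetry, $\pi P_t\ll\nu+\delta_0$. The set $\{\mathbf P_{\pi'}:\pi'\ll\nu+\delta_0\}$ is closed in total variation, and $\eta,s,t$ are arbitrary. So $(A_t)$ is a flow from $z$. This proves part 3 of Theorem 1 and the existence assertion in part 1.

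### The equation at time zero, and necessity

By Proposition 11, the estimates (8) and (10) hold under $\mathbf P_w$, with $\xi_f$ in place of $K_nf\cdot\theta$, for a.e. $w$ with $|w|\in[1/R,R]$. For (8), first truncate the square and insert a mass cutoff, then use monotone convergence.

Let $(A_t)$ be any flow from $z$, and choose $R$ with $1/R<|z|<R$. Apply these estimates from $A_s$ over time $t-s$, on the event $|A_s|\in[1/R,R]$, and let $s\downarrow0$.

The first estimate gives $\mathbb E\xi_f(A_t)^2\le C\omega(t)^2$. So the drift in (1) is integrable at time zero. By [DS], equation (1) holds on every interval $[s,\infty)$. Letting $s\downarrow0$ shows that
$$A_t(f)-z(f)+\int_0^t\big(\xi_f(A_s)+\mu A_s(f)\big)ds$$
is a continuous martingale with bracket $2\int_0^tA_s(f^2)ds$. This proves part 2.

Divide the second estimate by $\log(1/r)$ and let $r\to0$. Since $A_t$ is nonatomic,
$$0=\mathbb EA_t(\{x\})\ge e^{-\mu t}z(\{x\})-Ct.$$
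Letting $t\downarrow0$ gives $z(\{x\})=0$. This completes the proof of Theorem 1. ∎

### Proof of Theorem 3

Along a subsequence, $a^n\to A$ holds a.e., and so does (19) for a countable determining family. So for a.e. $w$, the law $\mathbf P_w$ is a limit point as in Theorem 1. This proves part 1.

Let $F$ be bounded and continuous. By Lemma 6, (16) and (19), $P_tF$ satisfies (14) with the right side multiplied by $\min(\kappa_t\operatorname{osc}F,\ e^{-\mu t}\operatorname{Lip}F)$. Apply Proposition 10 for rational $t$ and for a countable family of $F$ that determines the total variation distance and the Kantorovich distances of all the $d_k$. Path continuity extends the resulting bounds to all $t$. This proves part 2.

Kantorovich duality also gives, for each $k$, a coupling with $\mathbb E\,d_k(A,A')\le e^{-\mu t}\|w-w'\|$. A weak limit of these couplings has the bound in part 3. If $w\le w'$, then $\mathbb E(|A'|-|A|)=e^{-\mu t}\|w-w'\|$, which forces $A\le A'$. ∎

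## 7. Proof of Theorem 2

Let $L'$ be a sub-Markovian self-adjoint extension, with form $\mathcal E'$ and semigroup $P'_t$. Fix $g_0\in\mathcal C$ and put
$$v=(1-L')^{-1}g_0-(1-L)^{-1}g_0.$$
Then $v$ is bounded, $\mathcal E'(v)<\infty$, and $\langle v,(1-L)F\rangle=0$ for all $F\in\mathcal C$. We must show that $v=0$.

Let $\bar\nu(d\theta,dx)=\nu(d\theta)A(dx)$, which is a finite measure. Write $\partial_h$ for the derivative along $\theta\mapsto\theta+th$. For a vector field $V=\sum F_jh_j$, define
$$\delta V=\sum_j\big[F_j(\xi_{h_j}+\mu A(h_j))-\partial_{h_j}F_j\big].$$
In particular, $\delta(DF)=-LF$.

*Step 1: $v$ has a weak gradient.* This step follows the approach of Takeda and Eberle [T, E]. Let $F_j\in\mathcal C$ and let $h_j$ be smooth. Choose $G_j\in\mathcal C$ equal to $A(h_j)$ near the support of $F_j$, and put
$$\Xi(A,B)=\tfrac12\sum_j(F_j(A)+F_j(B))(G_j(A)-G_j(B)).$$
The measure $\Sigma_t=(2t)^{-1}\nu(dA)P'_t(A,dB)$ is symmetric, and $\iint(v(A)-v(B))^2d\Sigma_t\le\mathcal E'(v)$.

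For $G\in\mathcal C$, we have $t^{-1}(P'_tG-G)\to LG$ in $L^1(\nu)$. Since $\int LG\,d\nu=0$, symmetry also gives $t^{-1}(1-P'_t1)\to0$ in $L^1$ on compact subsets of $\mathcal M\setminus\{0\}$. Expanding the products and using these two limits, we find that as $t\to0$,
$$\iint(v(A)-v(B))\,\Xi\,d\Sigma_t=2\iint v(A)\,\Xi\,d\Sigma_t\to\langle v,\delta V\rangle,\qquad\iint\Xi^2d\Sigma_t\to\int V^2d\bar\nu.$$
By Cauchy–Schwarz and the Riesz theorem, there is $Dv\in L^2(\bar\nu)$ with
$$\langle v,\delta V\rangle=\int V\,Dv\,d\bar\nu.\tag{21}$$

*Step 2: more test fields.* By approximation, (21) holds for $V=Fh$ with $h$ Lipschitz and $F$ a cylinder function built from continuous $f_i$. This class of $F$ is invariant under $\tau_t:A\mapsto e^{th}A$. With $\zeta=v(\xi_h+\mu A(h))-A(hDv)$, we therefore have
$$\int v\,(F\circ\tau_t-F)\,d\nu=\int_0^t\!\!\int\zeta\,F\circ\tau_s\,d\nu\,ds.$$
This is an identity between locally finite measures. So it holds for all bounded measurable $F$ supported on a compact range of masses. Differentiating at $t=0$ extends (21) to every such $F$ whose difference quotients along $h$ converge boundedly.

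*Step 3: lattice test fields.* Let $\mathsf h_i=I_n\delta_i$ be the hat functions. Lift a smooth vector field $V=(V_i(a))$ on the orthant to
$$\tilde V=\sum_iV_i(a^n)\,\mathsf h_i+\varsigma\cdot1,\qquad\varsigma=\sum_iV_i(a^n)\big(\hat a^n_i-\hat A(\mathsf h_i)\big).$$
Write $a=a^n$ and $\mathsf E=\sum a_j\partial_j$. Then
$$\partial_{\mathsf h_i}V_i=a_i\partial_iV_i+(\hat A(\mathsf h_i)-\hat a_i)\,\mathsf EV_i,\qquad\partial_1\varsigma=\sum_i(\hat a_i-\hat A(\mathsf h_i))\,\mathsf EV_i,$$
where $\partial_1$ is the derivative along the constant function $1$. Also $A(\tilde V)=a(V)$. Hence
$$\delta\tilde V=\sum_i\big[V_i((K_nX^n)_i+\mu a_i)-a_i\partial_iV_i\big].$$
By Step 2, (21) holds for $\tilde V$ when $V$ has compact support.

Take $g,u_n,u$ as in Proposition 11. The function $u_n$ is smooth by elliptic regularity, and $\partial_iu_n$ is bounded uniformly in $i$ and $n$. Apply (21) to the lift of $\chi(k^{-1}\log a)\nabla u_n$, where $\chi\in C_c^\infty(\mathbb R^{\Lambda_n})$ equals one near $0$. For fixed $n$, the cutoff contributes an error $O(1/k)$ on a set of $\nu$-measure $O(k)$. This error tends to zero in $L^2(\nu)$. Letting $k\to\infty$,
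$$\langle v,\ g(a^n)-u_n\rangle=\int\widetilde{\nabla u_n}\,Dv\,d\bar\nu.\tag{22}$$

*Step 4: passage to the limit.* Let $Du$ be the $L^2(\bar\nu)$-limit of $DF$ as $F\to u$ in $\mathcal F$, $F\in\mathcal C$. We claim that $\widetilde{\nabla u_n}\to Du$ in $\bar\nu$-measure.

Put $\bar b_i=\mathbb E[M(X)(\mathsf h_i)\mid X^n]$. Then
$$\bar b_i=\int\mathsf h_i\exp\big(I_nX^n-\tfrac12\operatorname{Var}I_nX^n\big)dx\le C\sum_jb^n_j,$$
where $j$ ranges over $i$ and its neighbours. Neighbouring increments of $X^n$ have bounded variance, so $\mathbb E\sum_i\bar b_i^2/b_i^n\le C$.

Let $F\in\mathcal C$, $V=\nabla(u_n-F)$ and $E_n=\{2|M(X)|\ge|b^n|\ge\eta\}$. We have
$$A(|\tilde V|)\le\sum_i|V_i|\big(2A(\mathsf h_i)+a^n_i\big),$$
and on $E_n$ we have $A(\mathsf h_i)\le2m\,M(X)(\mathsf h_i)/|b^n|$. Conditioning on $(m,X^n)$ and applying Cauchy–Schwarz gives
$$\int_{E_n}|\tilde V|\,d\bar\nu\le C(1+\eta^{-1/2})\,\mathcal E_n(u_n-F)^{1/2}.$$
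By (16), $\widetilde{\nabla F}\to DF$ in $\bar\nu$-measure. Let $n\to\infty$ using (18), then $F\to u$, and then $\eta\to0$. This proves the claim.

The fields $\widetilde{\nabla u_n}$ are uniformly bounded, so (22) now gives
$$\langle v,g-u\rangle=\int Du\,Dv\,d\bar\nu.$$
On the other hand, (21) gives $\int DF\,Dv\,d\bar\nu=-\langle v,LF\rangle=-\langle v,F\rangle$ for $F\in\mathcal C$. Letting $F\to u$ shows that the right side above equals $-\langle v,u\rangle$. Therefore $\langle v,g\rangle=0$ for every $g\in\mathcal C$. So $v=0$, and $L'=L$.

Finally, consider a $\nu$-symmetric Markov solution of (1). Polarization of the brackets and Itô's formula give $P'_tF-F=\int_0^tP'_sLF\,ds$ for $F\in\mathcal C$. Its generator therefore extends $(L,\mathcal C)$, and so equals $L$. ∎
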